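\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\XS}{X_{\mathrm{S}}}
\newcommand{\YD}{Y_{\mathrm{D}}}
\newcommand{\gdof}{\mathrm{gDoF}}

\begin{document}
\title{A Short Proof for the Generalized Degrees of Freedom of the
Noncoherent Diamond Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sebastian and Diggavi determined the generalized degrees of freedom (gDoF)
of the two-relay diamond network with Rayleigh block fading that is unknown
to every node. Their converse discretizes and then solves an optimization
over input distributions, and their achievability proof introduces a new
variant of quantize-map-forward relaying. We give a short, self-contained
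proof that needs neither. The relays decode and forward separate parts of
the message. They time-share among three modes, in one of which the pilot
of one relay is sent underneath the data of the other. The rate pairs of
these modes span a triangle, and an inequality that holds for each pair of
transmitted vectors shows that the cut-set bound is governed by the same
triangle. The three expressions in the gDoF formula come from its three
edges. The proof determines the capacity to within $O(\log\log\mathsf{SNR})$.
\end{abstract}

\section{Introduction}

Approximations to the capacity of wireless relay networks, such as those of
\cite{ADT}, usually assume that the fading gains are known at the
destination. In a noncoherent network no node knows them, and every active
transmitter adds to the cost of learning the channel. The generalized
degrees of freedom (gDoF) \cite{ETW} measure this cost when the link
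strengths grow as different powers of the signal-to-noise ratio (SNR). This
paper concerns the gDoF of the noncoherent diamond network, in which a
source reaches a destination only through two parallel relays.

We use the block-fading model of Marzetta and Hochwald \cite{MH}, with
coherence time $T$. Zheng and Tse \cite{ZT} found the degrees of freedom of
the multiple-antenna channel in this model when all links have equal
strength; a single link has $1-1/T$. Unequal strengths were treated in
\cite{SDmimo}, and the two-user multiple-access channel with equal
strengths in \cite{NYG}.

The diamond network is due to Schein and Gallager \cite{SG}. With known
gains, its capacity is achieved within a constant by quantize-map-forward
(QMF) \cite{ADT}. Chern and \"Ozg\"ur \cite{CO} showed that the same is true
when the source superposes separate messages for the relays to decode and
forward. The noncoherent gDoF was found by Sebastian and Diggavi
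\cite{SD}, whose proof is the only one we know. Their converse symmetrizes
the inputs, applies entropy estimates from \cite{SDmimo}, and passes through
a chain of nine optimization problems to a distribution with two mass
points, which is then found by solving a bilinear program. For
achievability they design and analyze a train-scale QMF scheme.

We reprove their characterization for all $T$ and in all regimes. The proof
is simpler in three ways.
\begin{enumerate}
\item The relays do not quantize. The decode-and-forward architecture of
\cite{CO} turns out to be gDoF-optimal without channel knowledge, and all
the rates it needs follow from one short estimate (Lemma~\ref{lem:pilot}).
\item The converse does not search for an optimal input distribution. One
entropy inequality (Lemma~\ref{lem:entropy}) bounds every cut, and the
resulting expressions are bounded pointwise.
\item Both bounds are expressed by the same triangle of rate pairs. The
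formula is obtained by intersecting this triangle with a line.
\end{enumerate}
Apart from basic properties of entropy, the only outside results used are
the textbook coding theorems stated in Section~\ref{sec:prelim}.

Several ingredients come from earlier work. The cut-set bound is that of
\cite{SD}. The functions $f$ and $f'$ in Section~\ref{sec:upper} are
essentially the integrands of its $\psi_1$ and $\psi_2$, and a similar split
into two cases occurs there after discretization. Lemma~\ref{lem:entropy}
is an instance of the duality method of Lapidoth and Moser \cite{LM}. That
method was used to simplify block-fading converses in \cite{YDMR,NYG}, and
\cite{NYG} also rotates the output along one user's input and bounds the
result pointwise. Lemma~\ref{lem:pilot} is the standard device of counting
channel estimation error as noise \cite{Medard,HH}. The rate obtained with
one pilot while treating a weaker user as noise appears in \cite{SDic}.
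Pilots that overlap data, with cancellation of the detected data, are known
in the massive MIMO literature; see, e.g., \cite{UVV}.

Section~\ref{sec:model} fixes the notation and the model.
Section~\ref{sec:main} states the theorem and derives it from three
propositions, which are proved in Section~\ref{sec:details}.
Section~\ref{sec:concl} concludes.

\section{Notation and system model}\label{sec:model}

\subsection{Notational Conventions}

Logarithms are to base $2$. We write $\rho\ge4$ for the SNR and
$L=\log\rho$. The constants in $O(\cdot)$ depend only on $T$ and the
SNR-exponents; in particular, they do not depend on the input
distribution. Vectors are columns, $\dagger$ is the conjugate transpose,
and $(x,X)$ is the vector $X$ preceded by the scalar $x$. The circularly
symmetric complex Gaussian law with covariance $K$ is $\CN(0,K)$. Finally,
\[
\delta(Y,A)=\min_{\lambda\in\mathbb{C}}\|Y-\lambda A\|
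\]
is the norm of the component of $Y$ orthogonal to $A$, so that
$\delta(Y,0)=\|Y\|$.

\subsection{System Model}

In each block the source sends $\XS\in\mathbb{C}^T$, and the full-duplex
relay $i\in\{1,2\}$ sends $X_i\in\mathbb{C}^T$. The relays and the
destination receive
\[
Y_i=g_{\mathrm{sr}i}\XS+W_i,\qquad
\YD=g_{\mathrm{rd}1}X_1+g_{\mathrm{rd}2}X_2+W_{\mathrm D}.
\]
The noise vectors are $\CN(0,I_T)$, and the gain of link $\ell$ is
$g_\ell\sim\CN(0,\rho^{\gamma_\ell})$ with $\gamma_\ell\ge0$. Gains and
noises are mutually independent, are drawn afresh in each block, and are
known to no node. Each relay symbol is a function of what that relay has
already received. Each transmitter has average energy at most $T$ per
block. We abbreviate
\[
a=\gamma_{\mathrm{sr}1},\qquad b=\gamma_{\mathrm{sr}2},\qquad
c=\gamma_{\mathrm{rd}1},\qquad d=\gamma_{\mathrm{rd}2}.
\]
If $C$ is the capacity in bits per symbol, then
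$\gdof=\lim_{\rho\to\infty}C/L$.

\section{Main Results}\label{sec:main}

\subsection{The gDoF in the Different Regimes}

\begin{thm}[{\cite[Theorems 2 and 3]{SD}}]\label{thm:main}
The gDoF of the noncoherent diamond network is as follows.
\begin{enumerate}
\item[(i)] If $c\ge a\ge b$ or $a\ge c\ge d$, then
$T\cdot\gdof=(T-1)\min\{a,c\}$, and relay~1 alone achieves it.
\item[(ii)] If $a\ge b$, $a\ge c$, $d\ge c$ and $d\ge b$, then
\[
T\cdot\gdof=\min\{(T-1)a,\,F\},
\]
where $F$ is given in Table~\ref{tab:F} (and $F=0$ if $d=0$).
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering
\caption{The value of $F$.}\label{tab:F}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|}
\hline
Subregime & $F$\\
\hline\hline
$(T-2)d\le(T-1)c$ & $(T-1)(b+c-bc/d)$\\
\hline
$(T-2)d>(T-1)c$ and $d>b+c$ & $(T-1)(b+c)-bc/(d-c)$\\
\hline
$(T-2)d>(T-1)c$ and $d\le b+c$ & $b+(T-2)d$\\
\hline
\end{tabular}
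\end{table}

Up to relabeling the relays, these cases are exhaustive. Indeed, let
$a\ge b$. If (ii) fails, then $c>a$, or $a\ge c>d$, or $b>d\ge c$. The first
two possibilities fall under (i), and so does the third once the relays are
exchanged. Our proof also gives the error terms
\begin{equation}\label{eq:error}
\gdof\cdot L-O(1)\;\le\;C\;\le\;\gdof\cdot L+O(\log L).
\end{equation}

\begin{rem}
The table in \cite[Theorem 3]{SD} lists $F/T$ alone. The minimum with
$(T-1)a$ is present in both the upper and the lower bound derived in that
paper, and it cannot be dropped. For example, $T=3$, $a=b=c=1$ and $d=2$
give $F=3$, whereas the cut at the source allows only $(T-1)a=2$.
\end{rem}

\subsection{Upper Bounds on the Capacity}

We use three of the four cuts in \cite[Theorem 1]{SD}.

\begin{prop}\label{prop:cut}
With the supremum taken over input laws that meet the power constraints,
\[
TC\le\sup\min\bigl\{I(\XS;Y_1,Y_2),\;I(X_1,X_2;\YD),\;
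I(\XS;Y_2)+I(X_1;\YD|X_2)\bigr\}.
\]
\end{prop}

For $T\ge2$ and $c\le d$, let $\Delta$ be the (possibly degenerate) closed
triangle in the $(r_1,r_2)$-plane with vertices
\[
P_1=\bigl((T-1)c,\,0\bigr),\qquad P_2=\bigl(0,\,(T-1)d\bigr),\qquad
P_{12}=\bigl((T-2)c,\,(T-1)(d-c)\bigr).
\]

\begin{prop}\label{prop:upper}
Every input law that meets the power constraints satisfies
\begin{align}
I(\XS;Y_2)&\le(T-1)bL+O(\log L),\label{eq:siso}\\
I(\XS;Y_1,Y_2)&\le(T-1)\max\{a,b\}L+O(\log L),\label{eq:simo}\\
I(X_1,X_2;\YD)&\le(T-1)\max\{c,d\}L+O(\log L).\label{eq:miso}
\end{align}
If $T\ge2$ and $c\le d$, then for each such law there is an $r\in\Delta$
with
\begin{equation}\label{eq:tri}
I(X_1,X_2;\YD)\le(r_1+r_2)L+O(\log L),\qquad
I(X_1;\YD|X_2)\le r_1L+O(\log L).
\end{equation}
\end{prop}

The relay inputs in \eqref{eq:tri} may be arbitrarily correlated.

\subsection{Decode-and-Forward Scheme}

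The source splits its message into independent parts $M_1$ and $M_2$, and
relay $i$ decodes and forwards $M_i$. We say that a hop \emph{supports}
$(r_1,r_2)$ if it can carry both parts reliably, each to or from its own
relay, with $M_i$ having $r_iL-O(1)$ bits per block. The same term is used
for one message on a single link.

\begin{prop}\label{prop:lower}
Let $T\ge2$.
\begin{enumerate}
\item[(i)] A link with exponent $\gamma$, used alone, supports
$(T-1)\gamma$.
\item[(ii)] If $a\ge b$, the first hop supports
$\bigl((T-1)(a-b),\,(T-1)b\bigr)$.
\item[(iii)] If $c\le d$, the second hop supports every point of $\Delta$.
\end{enumerate}
\end{prop}

If both hops support $(r_1,r_2)$, then $TC\ge(r_1+r_2)L-O(1)$. To see this,
divide time into $B$ long frames and let each relay forward in one frame
what it decoded in the preceding one. For fixed $B$, the union bound makes
the error probability vanish as the frames grow. The rate loses a factor
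$1-1/B$, which tends to $1$.

\subsection{Proof of Theorem~\ref{thm:main}}

For $T=1$, Proposition~\ref{prop:cut} and \eqref{eq:miso} give
$C=O(\log L)$, in agreement with the theorem. Let $T\ge2$. In case (i),
Proposition~\ref{prop:lower}(i) shows that relay~1 achieves
$(T-1)\min\{a,c\}$. This is matched by \eqref{eq:simo} if $c\ge a\ge b$, and
by \eqref{eq:miso} if $a\ge c\ge d$.

In case (ii), the line $r_2=(T-1)b$ meets $\Delta$ because $0\le b\le d$.
Let $r^*$ be the point of the intersection with the largest first
coordinate.

\emph{Achievability.} The pair
$\bigl(\min\{r_1^*,(T-1)(a-b)\},\,(T-1)b\bigr)$ is supported by both hops,
by Proposition~\ref{prop:lower}. Its sum is $\min\{(T-1)a,\,r_1^*+r_2^*\}$.

\emph{Converse.} By Propositions~\ref{prop:cut} and \ref{prop:upper},
\[
TC\le L\,\max_{r\in\Delta}\,\min\{(T-1)a,\;r_1+r_2,\;r_1+(T-1)b\}+O(\log L).
\]
On $\Delta$, the function $r_1$ is largest at $P_1$ and $r_1+r_2$ is largest
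at $P_2$. If $r_2\ge(T-1)b$, move $r$ toward $P_1$ until it reaches the
line; this does not decrease $r_1$. Otherwise move it toward $P_2$ until it
reaches the line; this does not decrease $r_1+r_2$. In either case
$\min\{r_1+r_2,\,r_1+(T-1)b\}\le r_1^*+r_2^*$, so the two bounds agree.

\emph{Evaluation.} If $c=0$, then $r_1^*=0$ and Table~\ref{tab:F} gives
$F=(T-1)b$. Let $c>0$. The edge $P_1P_2$ has equation $r_1/c+r_2/d=T-1$, so
$P_{12}$ lies strictly to its right exactly when $(T-2)d>(T-1)c$. If it does
not, $r^*$ is on $P_1P_2$. If it does, $r^*$ is on $P_1P_{12}$ when $b<d-c$
and on $P_{12}P_2$ when $b\ge d-c$. Linear interpolation gives,
respectively,
\[
r_1^*=(T-1)c\Bigl(1-\frac bd\Bigr),\qquad
r_1^*=(T-1)c-\frac{bc}{d-c},\qquad
r_1^*=(T-2)(d-b).
\]
Adding $r_2^*=(T-1)b$ yields the three rows of Table~\ref{tab:F}. This
proves the theorem and \eqref{eq:error}.\hfill$\blacksquare$

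\section{Details of the proofs}\label{sec:details}

\subsection{Mathematical Preliminaries}\label{sec:prelim}

The first lemma serves for the converse and the second for achievability.

\begin{lem}\label{lem:entropy}
Let $Y$ and $A$ be random vectors in $\mathbb{C}^T$ with
$\log(1+\E\|Y\|^2)=O(L)$. Then
\[
h(Y|A)\le\E\log(1+\|Y\|^2)+(T-1)\,\E\log\bigl(1+\delta(Y,A)^2\bigr)+O(\log L).
\]
\end{lem}
\begin{IEEEproof}
Choose an orthonormal basis, depending only on $A$, in which $A$ is a
multiple of the first vector. The coordinates $y_j$ of $Y$ satisfy
$h(Y|A)\le\sum_jh(y_j)$, $|y_1|\le\|Y\|$, and $|y_j|\le\delta(Y,A)$ for
$j\ge2$. For $\epsilon>0$, the function
$(\epsilon/\pi)(1+|y|^2)^{-1-\epsilon}$ is a probability density on
$\mathbb{C}$. Nonnegativity of relative entropy therefore gives
\[
h(y_j)\le(1+\epsilon)\,\E\log(1+|y_j|^2)+\log(\pi/\epsilon).
\]
Take $\epsilon=1/L$, so that $\epsilon\,\E\log(1+|y_j|^2)=O(1)$ by Jensen's
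inequality, and sum over $j$.
\end{IEEEproof}

\begin{lem}\label{lem:pilot}
Let $X\sim\CN(0,I_m)$ and $Y=zX+N$, where the scalar $z$ and the vector $N$
may depend on $X$ and on each other. If $\E\log|z|^2\ge\alpha L-O(1)$ and
$\E\|N\|^2=O(\rho^\beta)$, then
\[
I(X;z,Y)\ge m(\alpha-\beta)L-O(1).
\]
\end{lem}
\begin{IEEEproof}
Since $X=Y/z-N/z$,
\[
h(X|z,Y)\le h(N/z\,|\,z)\le h(N)-m\,\E\log|z|^2\le m(\beta-\alpha)L+O(1),
\]
where the last step uses the Gaussian maximum-entropy bound. Subtract this
from $h(X)=m\log(\pi e)$.
\end{IEEEproof}

The hypothesis on $z$ holds when its law is $\CN(0,\sigma^2)$ with
$\sigma^2\ge\rho^\alpha$, or a mixture of such laws. This is because
$\E\log|\xi|^2$ is finite for $\xi\sim\CN(0,1)$.

We also use the following coding theorems \cite[Chs.~3--5]{EK}. They apply
to memoryless channels, with one block as one channel use, and to input laws
that meet the power constraints.
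\begin{itemize}
\item \emph{Single link.} With input $X$ and output $Y$, every rate below
$I(X;Y)$ is achievable.
\item \emph{Superposition coding.} Let $\XS$ be a function of independent
$U$ and $V$. Both relays can decode a message of rate below
$\min_iI(U;Y_i)$, and relay~1 can also decode an independent message of rate
below $I(V;Y_1|U)$.
\item \emph{Successive decoding.} Let $X_1$ and $X_2$ be independent. The
destination can decode independent messages of rates below
$I(X_1;\YD|X_2)$ and $I(X_2;\YD)$ from relays~1 and~2. Convex combinations
of achievable pairs are achievable by time-sharing.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:cut}}

Consider a code of rate $R$ over $n$ blocks, with message $M$ and error
probability $P_e$. Fano's inequality gives $(1-P_e)nTR-1\le I(M;\YD^n)$, and
\[
M\to\XS^n\to(Y_1^n,Y_2^n)\to(X_1^n,X_2^n)\to\YD^n
\]
is a Markov chain. Hence $I(M;\YD^n)$ is at most $I(\XS^n;Y_1^n,Y_2^n)$ and
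at most $I(X_1^n,X_2^n;\YD^n)$. Since $X_2^n$ is a function of $Y_2^n$, we
also have
\begin{align*}
I(M;\YD^n)&\le I(M;Y_2^n)+h(\YD^n|Y_2^n)-h(\YD^n|M,Y_2^n)\\
&\le I(\XS^n;Y_2^n)+h(\YD^n|X_2^n)-h(\YD^n|X_1^n,X_2^n)\\
&=I(\XS^n;Y_2^n)+I(X_1^n;\YD^n|X_2^n).
\end{align*}
Each of these four mutual informations is at most $n$ times its value for a
uniformly chosen block. Indeed, each hop is memoryless and has no feedback,
so the output entropy given all its inputs is additive over blocks. The
remaining entropy is subadditive, and it can only grow when the block index
is forgotten. The inputs of the chosen block meet the power constraints.
Divide by $n$ and let $n\to\infty$ and $P_e\to0$.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

Put $p=\rho^{c/2}X_1$, $q=\rho^{d/2}X_2$, and
\[
s=1+\|p\|^2+\|q\|^2,\qquad t=1+\delta(p,q)^2,
\]
so that $1\le t\le1+\|p\|^2\le s$. Given the relay inputs, $\YD$ is
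$\CN(0,K)$ with $K=I_T+pp^\dagger+qq^\dagger$, and
\[
\det K=(1+\|p\|^2)(1+\|q\|^2)-|q^\dagger p|^2=1+\|p\|^2+\|q\|^2t.
\]
Consequently
\begin{equation}\label{eq:det}
\det K\ge s\qquad\text{and}\qquad\det K\ge(1+\|q\|^2)\,t.
\end{equation}
Given the relay inputs, $1+\|\YD\|^2$ has mean $s+T\le(T+1)s$, and
$1+\delta(\YD,X_2)^2$ has mean at most $t+T\le(T+1)t$. Apply
Lemma~\ref{lem:entropy} to $\YD$, first with $A=0$ and then with $A=X_2$.
Use Jensen's inequality conditionally on the inputs, and subtract
$h(\YD|X_1,X_2)=\E\log\det K+T\log(\pi e)$. This gives
\begin{alignat}{2}
I(X_1,X_2;\YD)&\le\E f+O(\log L),&\qquad f&=\log\frac{s^T}{\det K},
\label{eq:f}\\
I(X_1;\YD|X_2)&\le\E f'+O(\log L),&\qquad f'&=\log\frac{s\,t^{T-1}}{\det K}.
\label{eq:fp}
\end{alignat}

\subsubsection{The cut at the destination, and single links}
By \eqref{eq:det}, $f\le(T-1)\log s$. Since
$\E\log s\le\log(1+T\rho^c+T\rho^d)$, we obtain \eqref{eq:miso}. With $q=0$,
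the same argument bounds the mutual information across any single link of
exponent $\gamma$ by $(T-1)\gamma L+O(\log L)$. In particular,
\eqref{eq:siso} holds.

\subsubsection{The cut at the source}
By symmetry, let $a\ge b$. As $Y_1$ and $Y_2$ are independent given $\XS$,
\[
I(\XS;Y_1,Y_2)=I(\XS;Y_1)+h(Y_2|Y_1)-h(Y_2|\XS).
\]
The first term was just bounded. With
$\lambda=g_{\mathrm{sr}2}/g_{\mathrm{sr}1}$ we have
$Y_2-\lambda Y_1=W_2-\lambda W_1$, so
\[
\E\log\bigl(1+\delta(Y_2,Y_1)^2\bigr)\le\E\log(1+T+T|\lambda|^2)=O(1).
\]
The last step holds because $|\lambda|^2$ is $\rho^{b-a}\le1$ times a ratio
of two unit exponential variables, and the logarithm of that ratio is
integrable. Moreover,
\[
\E\log(1+\|Y_2\|^2)\le\E\log(1+\rho^b\|\XS\|^2)+\log(T+1)=h(Y_2|\XS)+O(1).
\]
Lemma~\ref{lem:entropy} with $A=Y_1$ now gives
$h(Y_2|Y_1)\le h(Y_2|\XS)+O(\log L)$, which proves \eqref{eq:simo}.

\subsubsection{The triangle}
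Let $T\ge2$, $c\le d$ and $\Lambda=1+\|X_1\|^2+\|X_2\|^2$. To each value of
$(X_1,X_2)$ we assign a point $r\in\Delta$ such that
\begin{equation}\label{eq:point}
f\le(r_1+r_2)L+T\log(2\Lambda),\qquad f'\le r_1L+T\log(2\Lambda).
\end{equation}

\emph{Case 1: $\|p\|>\|q\|$.} Here $s\le2\rho^c\Lambda$. Since
$f'\le f\le(T-1)\log s$, the point $r=P_1$ satisfies \eqref{eq:point}.

\emph{Case 2: $\|p\|\le\|q\|$.} Here $s\le2(1+\|q\|^2)$, so \eqref{eq:det}
gives $\det K\ge st/2$. Thus
\[
f\le(T-1)\log s-\log t+1,\qquad f'\le(T-2)\log t+1.
\]
We have $s\le\rho^d\Lambda$ and $1\le t\le\rho^c\Lambda$. Hence
$\theta=\min\{c,(\log t)/L\}$ lies in $[0,c]$ and satisfies
$\theta L\le\log t\le\theta L+\log\Lambda$. The point
\[
r=\bigl((T-2)\theta,\;(T-1)(d-\theta)\bigr)
\]
lies on the edge $P_2P_{12}$ and has $r_1+r_2=(T-1)d-\theta$, so it
satisfies \eqref{eq:point}.

Now take expectations in \eqref{eq:point}. By convexity $\E r\in\Delta$, and
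$\E\log(2\Lambda)\le\log(2+4T)$. Together with \eqref{eq:f} and
\eqref{eq:fp}, this proves \eqref{eq:tri}.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:lower}}

Below, $U$ and $V$ are independent vectors with i.i.d.\ $\CN(0,1)$ entries.
Each receiver uses a noisy pilot in place of the unknown gain, through the
identity
\begin{equation}\label{eq:pilot}
(z,Y')=g\,(1,X')+(w,W')\quad\Longrightarrow\quad Y'=zX'+(W'-wX').
\end{equation}
In every application $w$ is independent of $X'$, and $w$ and $X'$ have
second moments $O(1)$. Hence $\E\|wX'\|^2=O(1)$.

\subsubsection{A single link}
Send $(1,U)$ with $U\in\mathbb{C}^{T-1}$. By \eqref{eq:pilot},
Lemma~\ref{lem:pilot} applies with $(\alpha,\beta)=(\gamma,0)$. This proves
(i).

\subsubsection{The first hop}
With $U,V\in\mathbb{C}^{T-1}$, the source sends
\[
\XS=\bigl(1,\;(U+\rho^{-b/2}V)/\sqrt2\,\bigr).
\]
Write $Y_i=(z_i,Y_i')$, so that
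$z_i\sim\CN(0,1+\rho^{\gamma_{\mathrm{sr}i}})$. By \eqref{eq:pilot},
\[
\sqrt2\,Y_i'=z_iU+\rho^{-b/2}z_iV+N_i,\qquad\E\|N_i\|^2=O(1).
\]
Count the last two terms as noise. Since $\gamma_{\mathrm{sr}i}\ge b$,
Lemma~\ref{lem:pilot} applies with
$(\alpha,\beta)=(\gamma_{\mathrm{sr}i},\gamma_{\mathrm{sr}i}-b)$ and gives
\[
I(U;Y_i)\ge(T-1)bL-O(1),\qquad i=1,2.
\]
Given $U$, relay~1 subtracts $z_1U$ and is left with
$(\rho^{-b/2}z_1)V+N_1$. The lemma with $(\alpha,\beta)=(a-b,0)$ gives
\[
I(V;Y_1|U)=I(V;Y_1,U)\ge(T-1)(a-b)L-O(1).
\]
Superposition coding, with $M_2$ carried by $U$ and $M_1$ by $V$, proves
(ii).

\subsubsection{The second hop}
By time-sharing, it suffices to support the three vertices of $\Delta$. For
$P_1$ and $P_2$, silence one relay and use (i). For $P_{12}$, take
$U\in\mathbb{C}^{T-1}$ and $V\in\mathbb{C}^{T-2}$, and send
\[
X_2=(1,U),\qquad X_1=(0,1,V).
\]
Write $\YD=(z,Y')$ and $W_{\mathrm D}=(w,W')$. Relay~1 is silent in the
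first slot, so $z=g_{\mathrm{rd}2}+w$, and \eqref{eq:pilot} gives
\[
Y'=zU+g_{\mathrm{rd}1}(1,V)+N,\qquad N=W'-wU.
\]
Counting the last two terms as noise, Lemma~\ref{lem:pilot} with
$(\alpha,\beta)=(d,c)$ gives
\[
I(X_2;\YD)\ge(T-1)(d-c)L-O(1).
\]
Given $U$, the destination forms $Y'-zU=g_{\mathrm{rd}1}(1,V)+N$. This is a
single link with a pilot and $T-2$ data symbols, whose noise $N$ is
independent of $V$ and has second moment $O(1)$. Given $U$, its first entry
is a centered circular Gaussian with variance at least $\rho^c$. So
\eqref{eq:pilot} and the lemma with $(\alpha,\beta)=(c,0)$ give
\[
I(X_1;\YD|X_2)=I(V;\YD,U)\ge(T-2)cL-O(1),
\]
which is trivial when $T=2$. Successive decoding therefore supports
$P_{12}$, and (iii) follows.\hfill$\blacksquare$

\section{Conclusions}\label{sec:concl}

The gDoF of the noncoherent two-relay diamond network is achieved by
decode-and-forward. Outside the relay-selection regimes, the three rows of
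Table~\ref{tab:F} describe three ways to operate the second hop. In the
first, the relays take turns. In the second, relay~1 is always on and
relay~2 joins it for a fraction $b/(d-c)$ of the blocks. In the third,
relay~2 is always on and relay~1 joins it for a fraction $(d-b)/c$.

The optimality of a pilot-based scheme is consistent with the suboptimality
of standard training shown in \cite[Theorem 7]{SD}. When both relays are
used, that result reserves two symbols of every block for training. Here
only one symbol per block is free of data, because the pilot of relay~1 is
read after the data of relay~2 has been decoded and removed. We have not
re-examined the train-scale QMF scheme of \cite{SD}, since the
characterization does not depend on it.

\end{document}
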